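# Spin Correlations in a One Dimensional Electron Gas at Arbitrary Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** The self-consistent SSTL and STLS equations for the spin correlations of a quantum wire are treated analytically. Each is shown to have exactly one solution at every density, and magnetic order can appear only at $2k_F$. For wire radius $b=2a_B^\star$ the SSTL solution is stable and paramagnetic at least up to $r_s=3.9$, well beyond the instability reported at $r_s\approx1.8$. In contrast, the STLS equation has no stable paramagnetic solution at high density. The SSTL dielectric function gives the free electron compressibility at every density, in violation of the sum rule.

## 1 Introduction

The scheme of Singwi, Tosi, Land and Sjölander (STLS) [1] corrects the random phase approximation by a static local field, which is determined self-consistently from the structure factor. Lobo, Singwi and Tosi [2] extended it to the spin response. Singwi, Sjölander, Tosi and Land (SSTL) [3] screened the local field in order to improve the compressibility.

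In quantum wires these schemes have been studied numerically. Tanatar [4] reported a paramagnetic instability for $r_s>1.5$, and Calmels and Gold [5] discussed a Bloch instability. Tas and Tomak applied the SSTL scheme to density correlations [6] and to spin correlations [7]. For $b=2a_B^\star$ their spin calculation converges with increasing difficulty beyond $r_s\approx1.8$, which they attribute to an instability. Below this value they find that SSTL and STLS give similar results. They leave open the phases at lower density and the compressibility inconsistency seen numerically in [6].

Other work on wires has used dynamic local fields [8] and quantum Monte Carlo methods [9, 10]. The exact ground state is a singlet [11], and bosonization predicts no magnetic order [12]. We know of no work that decides whether the equations of [4, 7] have a solution, or whether it is unique.

In this paper we answer both questions at every density, and we show that the two schemes differ qualitatively. Several of the ideas used are known in other settings. The $2k_F$ instability of mean field theory is Overhauser's [13]. Condensation in a single Fourier mode occurs in the spherical model [14]. The suppression of an instability by self-consistent fluctuations is the mechanism of Vilk and Tremblay [15]. Uniqueness by monotonicity is a standard method [16], and a related convexity argument is used for classical liquids [17].

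Section 2 gives the equations and the estimates that we need. Section 3 states and derives the results and discusses their limits.

## 2 Formalism

We work at zero temperature with $\hbar=m^\star=k_F=1$, so that $n=2/\pi$. The dimensionless parameters are $r_s=\pi/4k_Fa_B^\star$ and $\beta=k_Fb$. The interaction is that of a harmonic wire [18], as specified in [6]:

$$V(q)=\frac{4r_s}{\pi}e^{\beta^2q^2/4}K_0\!\left(\frac{\beta^2q^2}{4}\right)=\lambda\left\langle\frac1{\sqrt{q^2+t^2}}\right\rangle,\qquad \lambda=\frac{4\sqrt{2\pi}\,r_s}{\pi\beta}.\tag{1}$$

The brackets denote an average over a Gaussian variable $t$ with mean zero and variance $\beta^{-2}$. For $b=2a_B^\star$ we have $\beta=\pi/2r_s$ and $\lambda\simeq2.032\,r_s^2$.

The odd function $w(q)=qV(q)$ increases to the limit $\lambda$. Its derivative $\kappa=w'$ is even, positive and decreasing in $|q|$. It diverges logarithmically at the origin, and $w(q)+(8r_s/\pi)q\ln|q|$ is twice continuously differentiable. For $q>0$,

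$$\frac{\lambda q}{\sqrt{q^2+\beta^{-2}}}\le w(q)\le1.217\,\lambda\sqrt{\beta q}.\tag{2}$$

The lower bound is Jensen's inequality in $t^2$. The upper bound follows from $q^2+t^2\ge2q|t|$ and $\langle|t|^{-1/2}\rangle=2^{-1/4}\Gamma(1/4)\sqrt{\beta/\pi}$.

At imaginary frequency the free polarizability is

$$P(q,\omega)=-\chi_0(q,i\omega)=\frac1{\pi q}\ln\frac{\omega^2+\omega_+^2}{\omega^2+\omega_-^2},\qquad\omega_\pm=q\left|1\pm\frac q2\right|.\tag{3}$$

We write $P(q)=P(q,0)=(2/\pi q)\ln|(2+q)/(2-q)|$ and $p(q)=1/P(q)$. Note that $p(2)=0$. The density and spin responses are

$$\chi^d=-\frac{P}{1+\psi^sP},\qquad\chi^s=g^2\mu_B^2\frac{P}{1+\psi^aP},\tag{4}$$

where $\psi^s=V(1-G)$ and $\psi^a=VI$ contain the local field corrections $G$ and $I$.

A response is *stable* at $q$ if $\psi>-p$. If $\psi<-p$, it has a pole at imaginary frequency, which describes an exponentially growing mode. For a stable response the fluctuation–dissipation theorem gives the structure factor, collective modes included, as

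$$\Sigma(q,\psi)=\frac12\int_0^\infty\frac{P(q,\omega)\,d\omega}{1+\psi P(q,\omega)}.\tag{5}$$

This is positive and decreasing in $\psi$, and $\Sigma(q,0)=S_0(q)=\min(q/2,1)$.

We need three estimates on $\Sigma$. Let $F(u)=1/P(q,\sqrt u)$. Since $P$ is a positive superposition of the functions $1/(u+t)$, the Cauchy–Schwarz inequality shows that $F$ is concave. Hence $F(u)-\theta p\ge(1-\theta)F(u/(1-\theta))$ for $0\le\theta<1$, and $F(u)\le p+F'(0)u$. Inserting these in (5) gives

$$\Sigma\le S_0\,[1+\psi P(q)]^{-1/2}\qquad(\psi\le0),\tag{6}$$

$$\Sigma\ge\frac{\pi}{4\sqrt{F'(0)\,(p+\psi)}}.\tag{7}$$

Here $F'(0)$ is locally bounded away from $q=0$ and $q=2$. Subtracting $S_0$ under the integral in (5) gives

$$|\Sigma-S_0|\le|\psi|\,c(q)\max\left\{1,\frac1{1+\psi P(q)}\right\},\qquad c(q)=\frac12\int_0^\infty P(q,\omega)^2d\omega.\tag{8}$$

Explicitly, $c=(2/\pi q)h(q/2)$ for $q<2$ and $c=h(2/q)/\pi$ for $q>2$, with

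$$h(x)=(1+x)\ln(1+x)+(1-x)\ln(1-x)=\sum_{j\ge1}\frac{x^{2j}}{j(2j-1)}.$$

Termwise integration gives $\int_0^\infty c\,dq=\pi/3$.

The structure factors are $S=\Sigma(q,\psi^s)$ and $\tilde S=\Sigma(q,\psi^a)$. The self-consistency conditions are

$$\psi^s=V+y\phi^s,\quad\psi^a=y\phi^a,\qquad\phi^s=L(S-1),\quad\phi^a=L(\tilde S-1),\tag{9}$$

$$(LX)(q)=\frac1n\int\frac{dq'}{2\pi}\frac{q'}{q}V(q')X(q-q')=\frac12\int_0^\infty Q(q,k)X(k)\,dk,\tag{10}$$

with $Q(q,k)=[w(k+q)-w(k-q)]/2q$. In STLS, $y=1$. In SSTL, $y=1/\varepsilon(q)=1+V(q)\chi^d(q,0)$.

These are the SSTL equations as written in Ref. [7], with $\varepsilon$ evaluated at the external wave vector. Throughout, "SSTL" means this form. The three dimensional scheme of Ref. [3] has $\varepsilon(q')$ under the integral, and we do not treat that variant.

The kernel $Q(q,k)$ is the mean of $\kappa$ over $[k-q,k+q]$. It is therefore positive and decreasing in $k$, and $qQ$ increases with $q$. Also

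$$Q(q,0)=V(q),\quad Q(q,q)=V(2q),\quad Q(q,k)\ge\kappa(q+k),\quad\int_0^\infty Q\,dk=\lambda.\tag{11}$$

Structure factors are nonnegative, so $\phi^s\ge-\lambda/2$ and $\phi^a\ge-\lambda/2$.

A *solution of the SSTL density equation* is required to be stable, with $\varepsilon(q)>0$ for $q\ne2$ and $S-1$ integrable. Put $z=p+\psi^s$, so that $y=1-V/z$. The first two conditions mean $z>V$, and (9) becomes

$$\phi^s=z-p-\frac{pV}{z-V}.\tag{12}$$

The right side increases from $-\infty$ to $\infty$ on $z>V$. Thus every value of $\phi^s$ gives exactly one admissible $z$, namely

$$z=\tfrac12\left[p+V+\phi^s+\sqrt{(V-\phi^s-p)^2+4pV}\right].$$

It follows that $0<y<1$ and that $S$ is a decreasing function of $\phi^s$. Equation (12) also gives $(1+\psi^sP)^{-1}=(1-V/z)(1-\phi^s/z)$. We use $\phi^s\ge-\lambda/2$, maximize over $z>V$ and apply (6). The result is

$$\frac1{1+\psi^sP}\le\Lambda^2,\qquad S\le\Lambda S_0,\qquad\Lambda=\cosh\left(\tfrac12\ln\max\left\{1,\frac{\lambda}{2V}\right\}\right).\tag{13}$$

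In the spin channel we define $B=p/y$, so that $1+\psi^aP=1+\phi^a/B$. Stability means $\phi^a+B>0$. In the two schemes

$$B=p\quad\text{(STLS)},\qquad B=z-\phi^s\ge V-\phi^s\quad\text{(SSTL)}.\tag{14}$$

In both cases $B$ is continuous for $q>0$.

To allow for an ordered phase we admit a Bragg peak, and replace $\tilde S\,dq$ in (9) by

$$d\mu=\tilde S(q)\,dq+M\,\delta(q-2)\,dq,\qquad M\ge0.$$

The extra term adds $(M/2)\cos2k_Fr$ to the spin pair correlation function. A *solution of the spin equation* is such a measure with $\tilde S-1$ integrable and

$$\phi^a+B>0,\quad\tilde S=\Sigma(q,y\phi^a)\quad(q\ne2),\qquad M\,[\phi^a(2)+B(2)]=0.\tag{15}$$

The last condition allows order only when the stability limit is reached. The solutions with $M=0$ are the ordinary stable paramagnetic solutions.

Finally, $L$ has a positivity property. The real space potential $v(x)=(\lambda/\pi)\langle K_0(|t|x)\rangle$ has $v''>0$ for $x>0$. The force $f=-v'$ satisfies $0<f\le C\min(x^{-1},x^{-2})$, and $w(q)=2\int_0^\infty f\sin qx\,dx$.

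Let $X$ be a finite signed measure on $q>0$ with $\int\ln(1+1/q)\,|dX|<\infty$. Put $\Gamma(x)=\int q^{-1}\sin qx\,dX(q)$. Then $(LX)(q)=q^{-1}\int_0^\infty f\,\Gamma'\sin qx\,dx$, and

$$\int LX\,dX=\int_0^\infty f\,\Gamma\,\Gamma'\,dx=\frac12\int_0^\infty v''(x)\,\Gamma(x)^2dx.\tag{16}$$

The logarithmic condition justifies the interchange of integrals. The boundary terms vanish because $\Gamma=O(x)$ at the origin and $\Gamma=o(x)$ at infinity. Since $\Gamma'$ is the cosine transform of $X$, the expression (16) is strictly positive unless $X=0$.

## 3 Results and Discussion

We begin with the magnetic structure factor at arbitrary density.

**Result 1.** *For every $r_s>0$ and $b>0$, the SSTL density equation has exactly one solution, and so does the spin equation in each scheme. In particular, the spin response is stable at every $q>0$ other than $2k_F$.*

*Uniqueness.* In the density channel $S$ is bounded near $q=0$ by (13), so (16) applies to the difference of two solutions. But $(\phi^s_1-\phi^s_2)(S_1-S_2)\le0$ at each $q$. Hence $S_1=S_2$, and $B$ is fixed.

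In the spin channel we use the implications

$$\tilde S(q)>1\ \Rightarrow\ \phi^a(q)<0\ \Rightarrow\ \int Q(q,k)\,d\mu(k)<\lambda.\tag{17}$$

Either $\tilde S\le1$ near the origin, or (17) applies along a sequence $q\to0$. In the second case (11) and Fatou's lemma give $\int\kappa\,d\mu\le\lambda$. In both cases the logarithmic condition for (16) holds.

For two solutions put $u_i=\phi_i^a(2)+B(2)\ge0$. By (15),

$$\int(\phi^a_1-\phi^a_2)\,d(\mu_1-\mu_2)=\int(\phi^a_1-\phi^a_2)(\tilde S_1-\tilde S_2)\,dq-u_1M_2-u_2M_1\le0 .$$

Equation (16) then gives $\mu_1=\mu_2$.

*Existence with a cutoff.* Let $T(q,\phi)$ be the structure factor produced by a field $\phi$. In the density channel it is $\Sigma(q,z-p)$. In the spin channel we introduce a cutoff $N\ge1$. We take $T=\min\{N,\Sigma(q,y\phi)\}$ for $\phi>-B$, and $T=N$ otherwise. By (7), $T$ is continuous in $\phi$ for $q\neq2$.

Choose $q_1\ge3$ such that $\lambda P(q)\le1$ for $q\ge q_1$. If $\phi\ge-\lambda/2$, then (8) gives $T-1\le\lambda c(q)$ for $q\ge q_1$. For $q<q_1$, $T$ is bounded by (13) or by $N$. Thus $T-1\le U$ for a bounded integrable function $U\ge0$.

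Define $U_-=1$ for $q\le2$, and $U_-=\min\{1,cV(1+\|U\|_1)\}$ for $q>2$. If $-U_-\le X\le U$, then $-\lambda/2\le LX\le V\|U\|_1/2$. By (8), the map $X\mapsto T(q,LX)-1$ sends this closed convex subset of $L^1$ into itself.

Every sequence in the set has a weakly convergent subsequence. Along it $LX$ converges pointwise, so the images converge in $L^1$ by dominated convergence. The map is therefore continuous and compact, and Schauder's theorem gives a fixed point. This solves the density equation. In the spin channel it gives functions $\tilde S_N$ and $\phi_N$.

*Removal of the cutoff.* The implications (17) hold for $\tilde S_N$. Together with (11), they give

$$\int_0^x\tilde S_N\,dq\le\max\{x,\ \lambda/\kappa(2x)\}.\tag{18}$$

This bound does not depend on $N$ and tends to zero with $x$. No weight can therefore collect at $q=0$. It also gives $\phi_N\le CV$, and hence $|\tilde S_N-1|\le Cc(q)$ for $q\ge q_1$.

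Along a subsequence, $\tilde S_N\,dq$ converges weakly to a measure $\mu$. Since $w$ is uniformly continuous, $\phi_N$ converges locally uniformly to $\phi^a=L(\mu-1)$.

We have $\phi^a+B\ge0$ everywhere, since otherwise $\tilde S_N=N$ on a fixed interval, contrary to (18). At points $q\neq2$ where the inequality is strict, $\mu$ has the density $\Sigma(q,y\phi^a)$. If it is strict at $q=2$, then (6) bounds $\tilde S_N$ uniformly near that point, and $\mu$ has no atom there. It remains to exclude a zero of $\phi^a+B$ at some $q_0>0$ with $q_0\ne2$.

*Absence of other instabilities.* Suppose there is such a zero. Let $Y(s)$ be the value of $q(\phi^a+B)$ at $q=q_0+s$, so that $Y\ge0$ and $Y(0)=0$. Let $\nu$ be the restriction of $\mu$ to a small interval around $q_0$, in the shifted variable. By (7) and Fatou's lemma,

$$d\nu\ge C'\,Y(s)^{-1/2}ds,\qquad C'>0.\tag{19}$$

Separating the logarithmic part of $\kappa$ in (10), we find for $|s|\le s_0$

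$$Y(s)=\int_0^s\left[R(u)-A\int\ln|u-k|\,d\nu(k)\right]du,\qquad A=\frac{2r_s}{\pi}.\tag{20}$$

The function $R$ is Hölder continuous with exponent $1/2$. This includes the contribution of $B$. Indeed, in SSTL $(q\phi^s)'$ is the convolution of $\kappa$ with a bounded function, and $z$ is a smooth function of $q$ and $\phi^s$ near $q_0$.

The inner integral in (20) is upper semicontinuous in $u$. Since $Y\ge0$ for $s<0$, it follows that $R(0)\le A\int\ln|k|\,d\nu$. In particular $\ln|k|$ is $\nu$-integrable. For $s>0$ we obtain

$$Y(s)+A\int H(s,k)\,d\nu(k)\le Cs^{3/2},\qquad H(s,k)=\int_0^s\ln\left|1-\frac uk\right|du.\tag{21}$$

For $0<\theta<1$, the integral of $u^{-1-\theta}\ln|1-u|$ over $u>0$ is $(\pi/\theta)\cot\pi\theta$. That of $u^{-1-\theta}\ln(1+u)$ is $\pi/(\theta\sin\pi\theta)$. Taking $\theta=1/3$ gives

$$\int_0^\infty s^{-7/3}H(s,k)\,ds=\frac{3\sqrt3\,\pi}{4}|k|^{-1/3}\times\begin{cases}1,&k>0,\\2,&k<0.\end{cases}\tag{22}$$

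For $k<0$, $H$ is positive. For $k>0$, it changes sign once as $s$ increases, from negative to positive. The integral in (22) therefore stays positive when its lower limit is raised to any $\eta>0$. Its part from $s>s_0$ is at most $C(1+|\ln|k||)$, which is $\nu$-integrable.

Multiply (21) by $s^{-7/3}$, integrate from $\eta$ to $s_0$, and let $\eta\to0$. Fatou's lemma shows that $\int_0^{s_0}s^{-7/3}Y\,ds$ and $\int|k|^{-1/3}d\nu$ are both finite. By (19), the left side of

$$s^{-7/3}Y+2s^{-1/3}Y^{-1/2}\ge\frac3s$$

is then integrable at $s=0$. This is impossible, because the displayed relation is the arithmetic–geometric mean inequality. Result 1 is proved.

Only two phases are thus possible, a paramagnet and a spin density wave at $2k_F$. We now determine which occurs, first in SSTL.

**Result 2.** *If $k_Fb\ge2/5$, the SSTL solution has $\phi^a(2)+B(2)>0$ and $M=0$, whatever the coupling strength. For $b=2a_B^\star$ this covers $0<r_s\le5\pi/4\simeq3.93$.*

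We measure potentials in units of $\lambda$. By (14),

$$2[\phi^a(2)+B(2)]\ge w(2)+\int Q(2,k)\,d\mu-\int Q(2,k)S\,dk.\tag{23}$$

Put $\rho(k)=\sqrt{k^2+25/4}$. By (2), $V(k)\ge1/\rho(k)$. In particular $w(2)>0.62$ and $V(4)>0.211$.

The second term of (23) is at least $1/5$. Suppose it were smaller. Since $Q(q,k)\le(2/q)Q(2,k)$ for $q\le2$, we would have $\phi^a\le0$, and hence $\tilde S\ge q/2$, on $2/5\le q<2$. The term would then be at least

$$V(4)\int_{2/5}^2\frac k2\,dk=0.96\,V(4)>\frac15,$$

which is a contradiction.

For the third term we use (13). It gives $S\le\hat S$, where $\hat S(k)=\cosh[\frac12\ln(\rho(k)/2)]$ for $k\ge2$ and $\hat S(k)=\hat S(2)k/2$ for $k\le2$. Here $\hat S(2)<1.028$, and for $k>2$ we have $0\le\hat S'\le1/(12\sqrt3)<1/20$. Moreover,

$$\int_k^\infty Q(2,k')\,dk'=1-\frac14\int_{|k-2|}^{k+2}w\le D(k),\qquad D(k)=1-\frac{\rho(k+2)-\rho(k-2)}4 .$$

Let $J(x)=\int_0^x\rho=\frac12x\rho(x)+\frac{25}8\operatorname{arcsinh}(2x/5)$, so that $J(2)\simeq5.491$ and $J(4)\simeq13.337$. Then

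$$\int_0^2D\,dk=2-\frac{J(4)-2J(2)}4<1.412,\qquad\int_2^\infty D\,dk=\frac{J(4)}4-2<1.335.$$

An integration by parts gives

$$\int Q(2,k)S\,dk\le\int\hat S'D\,dk<\frac{1.028\times1.412}2+\frac{1.335}{20}<0.80 .$$

The right side of (23) exceeds $0.62+0.20-0.80>0$, and (15) gives $M=0$. This proves Result 2.

The instability reported at $r_s\approx1.8$ in [7] is therefore not a property of Eqs. (9). The last bound also gives $B(2)>0$. In this range the local field $\psi^a=\phi^ap/B$ consequently vanishes at $2k_F$, at the rate of an inverse logarithm. The screening thus cancels the divergence of $P$ in the denominator of (4). As $q\to2k_F$,

$$\tilde S(q)\to1,\qquad\frac{\chi^s(q)}{g^2\mu_B^2P(q)}\to\frac{B(2)}{B(2)+\phi^a(2)}.\tag{24}$$

The STLS scheme has no such cancellation. Since $p(2)=0$, any continuous local field with $I(2k_F)<0$ is unstable on an interval around $2k_F$. This applies to the Hubbard approximation at every $r_s$. At weak coupling the interval is exponentially narrow, so a numerical grid can miss it. We now show that self-consistency does not remove it.

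**Result 3.** *Let $\lambda\le1/3$ and $2/5\le k_Fb\le e^{3/\lambda}/100$. Then the STLS solution has*

$$M\ge1-\frac{2\pi}3\lambda>0,\tag{25}$$

*so that no stable paramagnetic solution exists. These conditions hold for all sufficiently small $r_s$ at any fixed $b$. For $b=2a_B^\star$ they hold for $0<r_s\le0.4$.*

Write $\psi=\psi^a$. We know that $\psi\ge-\lambda/2$, and (15) gives $\psi(2)\ge0$. We first show that $\psi P\ge-1/2$ for all $q\ne2$.

This is immediate where $P\le1/\lambda$. Elsewhere $P>3$, which forces $\delta=|q-2|<0.05$. In that range $P\le\frac13\ln(4/\delta)$, and so $\delta<4e^{-3/\lambda}$. With $dX=d\mu-dk$,

$$q\psi(q)-2\psi(2)=\frac12\int[qQ(q,k)-2Q(2,k)]\,dX(k).\tag{26}$$

For $q>2$ the bracket is positive, and its integral over $k$ is $\lambda\delta$. Since $dX\ge-dk$, we get $\psi\ge-\lambda\delta/4$, and $\psi P\ge-1/2$ follows. By (8), $\tilde S-1\le\lambda c$ for all $q>2$.

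For $q<2$ the bracket is negative. Its magnitude is half the sum of two integrals of $\kappa$ over intervals of length $\delta$, one of which lies on the positive axis. It is therefore at most $\frac32w(\delta)$.

We also need the total weight of the positive part of $X$. If $M>0$, put $q_*=2$. Otherwise let $q_*$ be the supremum of the points below 2 at which $\tilde S>1$; if there are none, $X$ has no positive part in $(0,2]$. In both cases $\psi(q_*)\le0$, so (11) gives

$$\mu((0,q_*])\le\lambda/V(4)<4.75 .$$

The region $q>2$ adds at most $\pi\lambda/3$, and the total is below $16/3$. Equation (26) now gives $q\psi\ge-4w(\delta)$. By (2),

$$-\psi P\le\frac56\lambda\sqrt{\beta\delta}\,\ln\frac4\delta\le5\sqrt\beta\,e^{-3/(2\lambda)}\le\frac12 .$$

It follows from (8) that $\tilde S-S_0\le\lambda c$ for all $q\neq2$. Using (11) once more,

$$0\le2\psi(2)\le MV(4)-V(4)\int_0^2\left(1-\frac k2\right)dk+\frac\pi3\lambda V(2).$$

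Since $V(2)\le2V(4)$, this gives (25) and proves Result 3.

The STLS Bragg weight thus stays of order one as $r_s\to0$, where the gas should become free. This order is an artifact of the approximation. At high density the two schemes give different phases, although their numerical curves are similar.

We turn last to long wavelengths and the compressibility.

**Result 4.** *In SSTL, $V(q)G(q)\to0$ and $V(q)I(q)\to0$ as $q\to0$, for every $r_s$ and $b$. The uniform spin susceptibility and the compressibility obtained from $\varepsilon(q)$ both equal their free values. At fixed $b$, the compressibility sum rule cannot hold throughout any interval $0<r_s<r_0$.*

Since $S$ is bounded, so is $\phi^s$. By (14), $B\to\infty$ as $q\to0$, and hence $y=p/B\to0$. Near the origin $1+\phi^a/B\ge1/2$. Therefore $\tilde S$ is bounded there by (6), and $\phi^a$ is bounded there by (11). Both $VG=-y\phi^s$ and $VI=y\phi^a$ tend to zero. Consequently

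$$\frac{\chi^s(q)}{g^2\mu_B^2}\to\frac2\pi,\qquad\frac{\varepsilon(q)-1}{V(q)}=\frac{P}{1-VGP}\to\frac2\pi,\tag{27}$$

which are the free values.

The sum rule would then require the interaction energy per unit length to be a linear function of $n$. The interaction energy per particle is

$$\frac1{2\pi}\int_0^1d\xi\int_0^\infty V(q)\,[S_\xi(q)-1]\,dq,$$

where $S_\xi$ is the solution for the potential $\xi V$. At fixed $b$ and high density, $\lambda\to0$ and $\beta\to\infty$. By (2), the term with $S_0$ in place of $S_\xi$ equals $-(\lambda/2\pi)[\ln\beta+O(1)]$.

For $\lambda\le1$ and $\beta\ge1$ we may take $q_1=3$. Equations (8) and (13) then give $|S_\xi-S_0|\le Cc\,(V+\lambda)$. Since $c=O(q)$ at small $q$, the remainder is $O(\lambda^2\ln\beta)$.

In ordinary units $\lambda$ is the constant energy $\sqrt{2\pi}\,e^2/\varepsilon_0b$, where $\varepsilon_0$ is the background dielectric constant. The interaction energy per unit length therefore behaves as a negative constant times $n\ln n$, which is not linear. This proves Result 4 and explains the discrepancy found numerically in [6].

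In summary, the SSTL and STLS spin equations of a quantum wire have a unique solution at every density, and magnetic order is possible only at $2k_F$. The SSTL solution is paramagnetic over more than twice the range of $r_s$ reached previously, while the STLS solution is ordered at high density. The screening that stabilizes SSTL also removes all interaction effects from its uniform susceptibility and from the compressibility given by $\varepsilon(q)$. We have not determined whether $M$ vanishes outside the ranges of Results 2 and 3. All four results concern the approximate equations and not the exact electron gas.
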